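# A leading-term proof of the semi-infinite basis theorem for the double Yangian of type $A_1^{(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butorac, Jing, Kožić and Yang constructed topological bases of semi-infinite monomials for level one modules of the double Yangian. We give a short direct proof of their theorem. The module is a completed polynomial ring, and modulo $h$ the semi-infinite monomials are unitriangular with respect to the ordinary monomials of that ring. This gives spanning and independence at once. No relation among the currents is used, and the classical Feigin–Stoyanovsky theorem is a consequence rather than an input.

## 1. Introduction

### Previous results

Feigin and Stoyanovsky [FS] showed that the level one integrable highest weight $\widehat{\mathfrak{sl}}_2$-modules have bases of semi-infinite monomials satisfying a difference two condition. Ding and Feigin [DF] treated $U_q(\widehat{\mathfrak{sl}}_2)$. Butorac, Jing, Kožić and Yang [BJKY, Theorems 3.17 and 3.18] proved the analogue for the double Yangian, starting from the realization of Iohara and Kohno [IK].

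Theirs is the only proof for the double Yangian that I know. It has four stages.

1. Construct auxiliary commuting currents and prove an integrability relation for them (Proposition 3.2).
2. Straighten monomials with that relation, and transfer the resulting spanning set among three families of currents (3.3, 3.4, 3.6, 3.16).
3. Prove by operator product computations that the span is stable under each generator (3.7–3.15).
4. Import linear independence from the classical basis theorems [FS, G].

At $h=0$ other proofs are known. Kenzhaev [K] uses the fermionic Fock space, the quadratic relation and a comparison of characters. Cai and Jing [CJ, §3.3] normally order an $n$-fold product of rank one lattice vertex operators and derive a raising operator formula. It shows that products of modes are triangular with respect to generalized complete symmetric functions. A basis of the same kind appears in [KM]. The idea of using triangularity is taken from this classical setting.

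### What is new

The new contribution is the proof. We first identify the module of [BJKY] explicitly, using as coordinates the coefficients $g_n$ of its creation exponential. Stages 1 and 2 then disappear, and stage 3 becomes one application of the chain rule. Stage 4 is replaced by a one-paragraph induction that also proves spanning. That induction needs neither normal ordering nor raising operators.

One-boson realizations of $\mathrm{DY}(\mathfrak{sl}_2)$ are known [I, KLP], but this identification is not made in [BJKY].

The whole proof of the main theorem is in Section 3. Section 4 derives the accompanying results of [BJKY] on the principal submodule, on $\mathfrak{gl}_2$ and on irreducibility.

The only outside result used is the Iohara–Kohno theorem that their operators represent the double Yangian. It is needed only in order to speak of modules. The appendix states it and shows that the normalized action of [BJKY] is a conjugate of the Iohara–Kohno action. Thus no result of [BJKY] is assumed.

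## 2. Setting and statement

### The representation

Let $P=\mathbb C[a_j(-r): j=1,2,\ r\ge1]$, with $\deg a_j(-r)=r$. For $r\ge 1$ let $a_j(r)=r\,\partial/\partial a_j(-r)$. Put

$$\mathcal F=P[z^{\pm1}][[h]]=\mathcal F_0\oplus\mathcal F_1,\qquad N=z\frac{\partial}{\partial z},$$

where $\mathcal F_i$ involves the powers $z^c$ with $c\equiv i \pmod 2$. In the notation of [BJKY], $z=e^{\lambda_1}$, $z^2=e^\alpha$ and $N=\partial_\alpha$. All functions of $u+ah$, $a\in\mathbb C$, are expanded in powers of $h$. Define

$$A_j(u)=\exp\sum_{r\ge1}\frac{a_j(r)}r u^{-r},\qquad C_j(u)=\exp\sum_{r\ge1}\frac{a_j(-r)}r u^{r},$$

$$E^+(u)=\frac{A_1(u+h/4)}{A_2(u+h/4)},\qquad E^-(u)=\frac{C_2(u+h/4)}{C_1(u-3h/4)},\qquad G(u)=\frac{E^-(u)}{E^-(0)}=\sum_{n\ge0}g_nu^n .$$

Thus $g_n\in P[[h]]$ and $g_0=1$.

The $h$-adically completed double Yangian $\mathrm{DY}(\mathfrak{gl}_2)$ acts on $\mathcal F_i$ at level one. In the normalization of [BJKY], its Drinfeld currents act by

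$$
\begin{aligned}
X_\alpha(u)&=z^2\,G(u)\,E^+(u)\,\big(u(u+h)\big)^{N/2},\\
X_{-\alpha}(u+h/2)&=z^{-2}\,G(u+h)^{-1}E^+(u)^{-1}\big(u(u+h)\big)^{-N/2},\\
k_1^+(u)&=\frac{A_1(u-h/2)}{A_1(u+h/2)}\Big(\frac{u+h/4}{u+5h/4}\Big)^{N/2},\qquad k_1^-(u)=\frac{C_2(u+h)}{C_2(u)},\\
k_2^+(u)&=\frac{A_2(u-h/2)}{A_2(u+h/2)}\Big(\frac{u+h/4}{u-3h/4}\Big)^{N/2},\qquad k_2^-(u)=\frac{C_1(u)}{C_1(u-h)}.
\end{aligned}\tag{1}
$$

On a given vector and modulo a given power of $h$, each coefficient of these series is a finite sum.

The completed subalgebra $\mathrm{DY}(\mathfrak{sl}_2)$ is topologically generated by the central element and the coefficients of $X_{\pm\alpha}(u)$ and $h^{-1}(H^\pm(u)-1)$, where $H^\pm(u)=k_2^\pm(u+h/2)\,k_1^\pm(u+h/2)^{-1}$. Directly from the definitions,

$$H^-(u)=G(u+h/4)\,G(u+5h/4)^{-1}.\tag{2}$$

### The monomials

Write

$$X_\alpha(u)=\sum_{s\in\mathbb Z}x(s)u^{-s-1},\qquad \widetilde X(u)=X_\alpha(u)(1+h/u)^{-N/2}=\sum_{s\in\mathbb Z}\tilde x(s)u^{-s-1}.$$

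Call a sequence of integers $(s_1,\dots,s_n)$, $n\ge0$, *admissible* if $s_{j+1}\ge s_j+2$ for all $j<n$ and $s_n\le-1$. The empty sequence is admissible.

As in [BJKY], let $\mathcal L_i=\mathcal L_i(\mathfrak{sl}_2)\subset\mathcal F_i$ be the $h$-adically closed $\mathbb C[[h]]$-span of the vectors

$$z^{i+2m}\,x(s_1)\cdots x(s_n)\,1,\qquad m\in\mathbb Z,\quad (s_1,\dots,s_n)\text{ admissible},\tag{3}$$

and let

$$B_{i,m}=\{z^{i+2m}\,\tilde x(s_1)\cdots\tilde x(s_n)\,1:\ (s_1,\dots,s_n)\text{ admissible}\}.$$

A *semi-infinite sequence of type $i$* is a sequence of integers $s_1,s_2,\dots$ with $s_{j+1}\ge s_j+2$ whose terms are eventually consecutive odd integers (if $i=0$) or consecutive even integers (if $i=1$). For such a sequence there is a unique $c\equiv i\pmod 2$ with $s_j=2j-1-c$ for all large $j$.

A family $(b_t)$ is a *topological basis* of a module if every element is uniquely a sum $\sum c_tb_t$ with $c_t\in\mathbb C[[h]]$ and $c_t\to0$. In particular, the family is linearly independent and its span is dense.

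**Theorem.** *Let $i\in\{0,1\}$.*

**(a)** *$\mathcal L_i$ is a $\mathrm{DY}(\mathfrak{sl}_2)$-submodule of $\mathcal F_i$. Explicitly,*
$$\mathcal L_i=z^i\,\mathbb C[z^{\pm2},g_1,g_2,\dots][[h]].$$

**(b)** *We have $B_{i,m}\subset B_{i,m-1}$, and the direct limit $B_i=\bigcup_m B_{i,m}$ is a topological basis of $\mathcal L_i$.*

**(c)** *For a semi-infinite sequence of type $i$, the vector*
$$\tilde x(s_1)\tilde x(s_2)\cdots\ :=\ \tilde x(s_1)\cdots\tilde x(s_n)\,z^{c-2n}\qquad(n\gg0)$$
*is independent of $n$. These semi-infinite monomials list the elements of $B_i$ without repetition.*

This contains Theorems 3.13, 3.15, 3.17 and 3.18 and Remark 3.19 of [BJKY].

## 3. Proof of the theorem

A bar denotes reduction modulo $h$. For a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$, let $|\lambda|$ be its size, let $\ell(\lambda)$ be its number of nonzero parts, and put $g_\lambda=g_{\lambda_1}g_{\lambda_2}\cdots$. We use the following standard fact.

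**Lifting lemma.** *Let $M\cong V[[h]]$ for a complex vector space $V$, and let $(b_t)$ be a family in $M$. If its image spans $M/hM$, then every element of $M$ is a sum $\sum c_tb_t$ with $c_t\to0$. If its image is a basis of $M/hM$, then it is a topological basis of $M$.*

*Proof.* Given a vector, subtract a finite combination of the $b_t$ with the same reduction, divide by $h$, and repeat. For uniqueness, divide a nontrivial relation by the largest power of $h$ dividing all its coefficients, and reduce modulo $h$. ∎

### Step 1. A polynomial submodule

We have $\bar G(u)=\exp\sum_r p_ru^r/r$, where $p_r=a_2(-r)-a_1(-r)$. So $\bar g_n$ is homogeneous of degree $n$ and equals $p_n/n$ plus a polynomial in $p_1,\dots,p_{n-1}$. Hence $\bar g_1,\bar g_2,\dots$ freely generate the algebra $\Lambda=\mathbb C[p_1,p_2,\dots]$.

It follows that the completed polynomial ring

$$M=\mathbb C[z^{\pm1},g_1,g_2,\dots][[h]]$$

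embeds in $\mathcal F$ preserving $h$-adic order. Thus $M$ is closed, $M\cap h\mathcal F=hM$, and $M/hM=\Lambda[z^{\pm1}]$. Put $M_i=M\cap\mathcal F_i$.

Since $\log G(v)$ is linear in the variables of $P$, the chain rule shows that the derivation $a_j(r)$, $r\ge1$, multiplies $G(v)$ by an element of $\mathbb C[h,v]$. Therefore

$$a_j(r)\,g_n\in\sum_{k\le n}\mathbb C[h]\,g_k.\tag{4}$$

So $M$ is stable under these derivations. It is also stable under functions of $N$ and under multiplication by $z^{\pm2}$ and the $g_n$. By (1) and (2), the currents $X_{\pm\alpha}$, $H^\pm$ and $\widetilde X$ are built from these operators. Hence $M_i$ is a $\mathrm{DY}(\mathfrak{sl}_2)$-submodule, and it contains the vectors (3) and the sets $B_{i,m}$.

### Step 2. Leading terms

Write $Y(u)=G(u)E^+(u)=\sum_{n\in\mathbb Z} Y_nu^n$. For a partition $\lambda=(\lambda_1,\dots,\lambda_n)$ put

$$y_\lambda=Y_{\lambda_1}\cdots Y_{\lambda_n}1 .$$

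Since $Y_01=g_0=1$, appending zeros to $\lambda$ does not change $y_\lambda$. We claim that, with $>$ the lexicographic order,

$$\bar y_\lambda\in\bar g_\lambda+\operatorname{span}\{\bar g_\mu:\ \mu>\lambda,\ |\mu|=|\lambda|\}.\tag{5}$$

Indeed, $\bar E^+(u)=1+\sum_{k\ge1}D_ku^{-k}$, where $D_k$ lowers degree by $k$ and preserves $\Lambda$ by (4). So for $n\ge0$ and $f\in\Lambda$,

$$\bar Y_nf=\bar g_nf+\sum_{k\ge1}\bar g_{n+k}\,D_kf .$$

In particular, $\bar Y_n$ raises degree by $n$.

Now induct on $\ell(\lambda)$, starting from $y_\varnothing=1$. Write $\lambda=(n,\nu)$ and take $f=\bar y_\nu$. Every monomial coming from the sum over $k$ has a part greater than $n$, so its partition exceeds $\lambda$. By induction, $\bar g_nf$ is $\bar g_\lambda$ plus a combination of products $\bar g_n\bar g_\mu$ with $\mu>\nu$. If $\mu_1>n$, such a product again has a part greater than $n$. Otherwise its partition is $(n,\mu)>(n,\nu)$. This proves (5).

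There are finitely many partitions of each size, so (5) shows that **the $\bar y_\lambda$ form a basis of $\Lambda$.**

### Step 3. Matching the indices

By definition $\widetilde X(u)=z^2Y(u)u^N$. Hence $\tilde x(s)(z^df)=z^{d+2}\,Y_{-s-1-d}f$ for $f\in P[[h]]$. Iterating gives, for arbitrary integers $c,s_1,\dots,s_n$,

$$\tilde x(s_1)\cdots\tilde x(s_n)\,z^{c-2n}=z^c\,Y_{\lambda_1}\cdots Y_{\lambda_n}1,\qquad \lambda_j=2j-1-c-s_j.\tag{6}$$

The condition $s_{j+1}\ge s_j+2$ says exactly that $\lambda_j\ge\lambda_{j+1}$. When $c=2n$, the condition $s_n\le-1$ says that $\lambda_n\ge0$. Therefore

$$B_{i,m}=\{z^{i+2k}y_\lambda:\ k\in\mathbb Z,\ \ell(\lambda)\le k-m\}.$$

These sets increase as $m$ decreases, and their union is

$$B_i=\{z^cy_\lambda:\ c\equiv i \ (\mathrm{mod}\ 2),\ \lambda\text{ any partition}\}.$$

By Step 2 this family reduces to a basis of $M_i/hM_i$. By the lifting lemma it is a topological basis of $M_i$.

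Since $x(s)\equiv\tilde x(s)\pmod h$, the vectors (3) also span $M_i$ modulo $h$. The lifting lemma gives $\mathcal L_i=M_i$. This proves (a) and (b).

Finally, $\lambda_j=2j-1-c-s_j$ is a bijection between semi-infinite sequences of type $i$ and pairs $(c,\lambda)$ with $c\equiv i\pmod 2$ and $\lambda$ a partition. By (6), the vector in (c) equals $z^cy_\lambda$ for every $n\ge\ell(\lambda)$. This proves (c). ∎

**Remark.** At $h=0$ the currents $X_{\pm\alpha}(u)$ are the Frenkel–Kac–Segal vertex operators [FK, S], which realize the two level one $\widehat{\mathfrak{sl}}_2$-modules on $z^i\Lambda[z^{\pm2}]$. So Steps 2 and 3 also prove the level one Feigin–Stoyanovsky theorem.

## 4. The accompanying results

The *principal submodule* $W$ is the closed span of all vectors $x(s_1)\cdots x(s_n)1$, with no condition on the integers $s_j$. The following contains [BJKY, Theorem 3.6 and Corollary 3.16].

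**Corollary 1.** *We have $W=\mathbb C[z^2g_0,z^2g_1,z^2g_2,\dots][[h]]$. The admissible monomials $x(s_1)\cdots x(s_n)1$ form a topological basis of $W$, and so do the admissible monomials $\tilde x(s_1)\cdots\tilde x(s_n)1$.*

*Proof.* Let $W'$ be the displayed ring. It has the topological basis $\{z^{2n}g_\lambda:\ell(\lambda)\le n\}$. It is stable under the derivations $a_j(r)$ by (4), under functions of $N$, and under multiplication by the coefficients of $z^2G(u)$. So it is stable under all $x(s)$ and $\tilde x(s)$.

Hence $W\subset W'$, and by (6) we have $z^{2n}y_\lambda\in W'$ whenever $\ell(\lambda)\le n$. For such $\lambda$, therefore, only partitions with $\ell(\mu)\le n$ occur in (5). By unitriangularity, the vectors $z^{2n}\bar y_\lambda$ with $\ell(\lambda)\le n$ form a basis of $W'/hW'$. They are the reductions of either family of admissible monomials. By the lifting lemma both families are topological bases of $W'$, and so $W=W'$. ∎

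For $\mathfrak{gl}_2$, define the Heisenberg generators $\kappa^{(-r)}$ by

$$k_1^-(u-h/2)\,k_2^-(u+h/2)=1+h\sum_{r\ge1}\kappa^{(-r)}u^{r-1}.$$

For a partition $\mu$ put $\kappa_\mu=\kappa^{(-\mu_1)}\cdots\kappa^{(-\mu_{\ell(\mu)})}$. Let $\mathcal L_i(\mathfrak{gl}_2)=\mathrm{DY}(\mathfrak{gl}_2)\cdot z^i$.

Call a module *irreducible* if it has no proper nonzero closed submodule $U$ such that $hv\in U$ implies $v\in U$. This is equivalent to the notion used in [BJKY]. The next statement contains their Theorem 3.20.

**Corollary 2.** *We have $\mathcal L_i=\mathrm{DY}(\mathfrak{sl}_2)\cdot z^i$ and $\mathcal L_i(\mathfrak{gl}_2)=\mathcal F_i$. The vectors $\kappa_\mu b$, with $\mu$ a partition and $b\in B_i$, form a topological basis of $\mathcal L_i(\mathfrak{gl}_2)$. Both modules are irreducible over their respective double Yangians.*

*Proof.* *Basis.* By (1), $\kappa^{(-r)}$ acts modulo $h$ as multiplication by $q_r=a_1(-r)+a_2(-r)$. Since $P=\Lambda[q_1,q_2,\dots]$, the vectors $\kappa_\mu z^cy_\lambda$ reduce to a basis of $\mathcal F_i/h\mathcal F_i$. So they form a topological basis of $\mathcal F_i$.

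*Generation.* Modulo $h$, the coefficient of $u^{\pm c}$ in $X_{\pm\alpha}(u)z^c$ is $z^{c\pm2}$. Together with (6), this shows that any single $z^c$ with $c\equiv i\pmod 2$ generates $\mathcal L_i/h\mathcal L_i$ over $\mathrm{DY}(\mathfrak{sl}_2)$. Applying the $\kappa_\mu$, we see that it generates $\mathcal F_i/h\mathcal F_i$ over $\mathrm{DY}(\mathfrak{gl}_2)$. The lifting lemma and the completeness of the two algebras give the two equalities.

*Irreducibility.* Let $U\neq0$ be a closed submodule such that $hv\in U$ implies $v\in U$. Its reduction $\bar U$ is nonzero. By (1), modulo $h$,

$$h^{-1}(H^+(u)-1)\equiv Nu^{-1}+\sum_{r\ge1}2r\frac{\partial}{\partial p_r}u^{-r-1},\qquad h^{-1}(k_1^+(u)k_2^+(u)-1)\equiv\sum_{r\ge1}2r\frac{\partial}{\partial q_r}u^{-r-1}.$$

Thus $\bar U$ is stable under $N$ and all $\partial/\partial p_r$, and in the $\mathfrak{gl}_2$ case also under all $\partial/\partial q_r$. Take a nonzero $N$-eigenvector in $\bar U$ and differentiate it down to a nonzero multiple of some $z^c$. By the previous paragraph, $\bar U$ is the whole reduced module. Since $U$ is closed, the lifting lemma shows that $U$ is the whole module. ∎

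## Appendix. Formulas (1) define a representation

Iohara and Kohno [IK, Theorem 3.1, with $s=0$] proved that $\mathrm{DY}(\mathfrak{gl}_2)$ acts on $\mathcal F_i$ at level one, with $k_j^-(u)$ as in (1) and

$$
\begin{aligned}
X_\alpha(u)&\mapsto z^2E^-(u)E^+(u)(u+h/4)^N,\\
X_{-\alpha}(u+h/2)&\mapsto z^{-2}E^-(u+h)^{-1}E^+(u)^{-1}(u+h/4)^{-N},\\
k_j^+(u)&\mapsto\frac{A_j(u-h/2)}{A_j(u+h/2)}\Big(\frac{u-h/2}{u+h/2}\Big)^{(-1)^{j-1}N/2}.
\end{aligned}\tag{7}
$$

Since $E^-(0)\in1+hP[[h]]$, the operator $T=E^-(0)^{-N/2}$ is a $\mathbb C[[h]]$-linear automorphism of $\mathcal F_i$. It commutes with $N$ and the $C_j(u)$, and

$$Tz^{\pm2}T^{-1}=z^{\pm2}E^-(0)^{\mp1}.$$

The operator $A_j(u)$ is the substitution $a_j(-r)\mapsto a_j(-r)+u^{-r}$, so it multiplies $C_j(v)$ by $(1-v/u)^{-1}$. As $E^-(0)=C_2(h/4)/C_1(-3h/4)$, we get

$$TA_1(u)T^{-1}=A_1(u)\Big(\frac{u+3h/4}{u}\Big)^{N/2},\qquad TA_2(u)T^{-1}=A_2(u)\Big(\frac{u}{u-h/4}\Big)^{N/2}.$$

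In particular,

$$T\,E^+(u)(u+h/4)^N\,T^{-1}=E^+(u)\big(u(u+h)\big)^{N/2}.$$

Substituting these identities into (7) gives exactly (1). So (1) defines a representation, isomorphic to that of Iohara and Kohno.

## References

[BJKY] M. Butorac, N. Jing, S. Kožić, F. Yang, *Semi-infinite construction for the double Yangian of type $A_1^{(1)}$*, arXiv:2301.04732. Numbering refers to the arXiv version.

[CJ] W. Cai, N. Jing, *On vertex operator realizations of Jack functions*, arXiv:1002.1350.

[DF] J. Ding, B. Feigin, *Quantum current operators (III): Commutative quantum current operators, semi-infinite construction and functional models*, arXiv:q-alg/9612009.

[FK] I. Frenkel, V. Kac, *Basic representations of affine Lie algebras and dual resonance models*, Invent. Math. 62 (1980), 23–66.

[FS] A. Stoyanovsky, B. Feigin, *Functional models for representations of current algebras and semi-infinite Schubert cells*, Funct. Anal. Appl. 28 (1994), 55–72.

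[G] G. Georgiev, *Combinatorial constructions of modules for infinite-dimensional Lie algebras, I. Principal subspace*, arXiv:hep-th/9412054.

[I] K. Iohara, *Bosonic representations of Yangian double $\mathcal DY_\hbar(\mathfrak g)$ with $\mathfrak g=\mathfrak{gl}_N,\mathfrak{sl}_N$*, arXiv:q-alg/9603033.

[IK] K. Iohara, M. Kohno, *A central extension of $\mathcal DY_\hbar(\mathfrak{gl}_2)$ and its vertex representations*, Lett. Math. Phys. 37 (1996), 319–328; arXiv:q-alg/9603032.

[K] T. Kenzhaev, *An alternative proof of $\widehat{\mathfrak{sl}}_2'$ standard module semi-infinite structure*, arXiv:2306.07947.

[KLP] S. Khoroshkin, D. Lebedev, S. Pakuliak, *Intertwining operators for the central extension of the Yangian double*, arXiv:q-alg/9602030.

[KM] I. Karpov, M. Moreira, *On the Feyzbakhsh–Thomas programme for Fano 3-folds*, arXiv:2607.13982.

[S] G. Segal, *Unitary representations of some infinite dimensional groups*, Comm. Math. Phys. 80 (1981), 301–342.
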